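\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{An elementary proof of the disk property for coverings of 1-convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Col\c toiu and Joi\c ta proved that a covering of a 1-convex surface has the discrete disk
property unless it contains an infinite Nori string of rational curves. We give a short proof
based on Montel's theorem and the degree of a map between surfaces.
\end{abstract}

\section{Introduction}

Consider a 1-convex surface $X$ with exceptional curve $L$, an unbranched covering
$p:\tilde X\to X$, and a sequence of holomorphic disks in $\tilde X$ whose boundaries stay in a
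compact set. This note is concerned with whether the disks themselves can run off to infinity.

Col\c toiu \cite{Co} showed that $\tilde X$ is an increasing union of relatively compact strongly
pseudoconvex domains, which rules this out for continuous families of disks. For sequences the answer
depends on the curve $\tilde L=p^{-1}(L)$. Col\c toiu and Joi\c ta proved the following in \cite{CJ1}
(see Theorem \ref{main} below): \textit{in the absence of infinite Nori strings of rational curves,
$\tilde X$ has the discrete disk property}. In \cite{CJ2} they showed that the hypothesis cannot be
dropped. Their proof constructs a holomorphically convex covering of $\tilde L$ and spreads its
convexity to a neighborhood by the theorem of Napier \cite{Nap} and Col\c toiu--Diederich \cite{CD}.
Away from $\tilde L$ it relies on a plurisubharmonic function built in \cite{Co}.

The proof given here needs no auxiliary covering, no theorem on holomorphic convexity of coverings and
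no plurisubharmonic function. Outside a compact set the disks can accumulate only on $\tilde L$. We
retract them onto $\tilde L$ and look at the degree. It is positive over a component on which they
accumulate, while it has to vanish over a non-compact component or one of positive genus. Hence the
disks can escape only along compact rational curves. The argument also shows that the convergence of
the boundaries, assumed in \cite{CJ1}, is not needed.

Two ideas come from earlier work. Taking the limit of the disks in the Remmert reduction and isolating
the points where it meets the image of $L$, as in Lemma \ref{accum}, follows \cite{CJ1}. Projecting
disks onto a curve in order to bound its genus appears in Duval's work on Ahlfors currents \cite{Du},
where the tool is Ahlfors' theory of covering surfaces.

\section{Preliminaries}

We write $\Delta_r=\{z\in\C:|z|<r\}$, $\Delta=\Delta_1$ and $S^1=\partial\Delta$. The two definitions
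below are those of \cite{CJ1}.

\begin{df}
A complex space $M$ has the discrete disk property if $\bigcup_n f_n(\overline\Delta)$ is relatively
compact for every $\epsilon>0$ and every sequence of holomorphic maps $f_n:\Delta_{1+\epsilon}\to M$
which converges uniformly on $S^1$ and for which $\bigcup_n f_n(\Delta_{1+\epsilon}\setminus\Delta)$
is relatively compact.
\end{df}

\begin{df}
An infinite Nori string is a connected non-compact complex curve whose irreducible components are all
compact. It is a string of rational curves if each of them has normalization $\p^1$.
\end{df}

Throughout, $X$ is a 1-convex surface and $\pi:X\to Y$ is its Remmert reduction (see \cite{Na}). Thus
$\pi$ is proper, the Stein space $Y$ is a closed analytic subset of some $\C^m$, and there is a finite
set $B\subset Y$ such that $L=\pi^{-1}(B)$ is a compact curve (possibly empty) and
$\pi:X\setminus L\to Y\setminus B$ is biholomorphic. We fix a covering $p:\tilde X\to X$, put
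$\tilde L=p^{-1}(L)$, and denote by $\Sigma$ the discrete set of singular points of $\tilde L$.
We give $X$ a complete Riemannian metric and $\tilde X$ its pull-back. The latter is complete, so the
points within a given distance of a compact subset of $\tilde X$ form a compact set.

Three standard facts will be used.

\medskip\noindent
a) If $g:\Delta_r\to Y$ is holomorphic and $g(\Delta_r)\not\subset B$, then $\pi^{-1}\circ g$ extends
holomorphically across the discrete set $g^{-1}(B)$. Indeed, the closure of its graph is an irreducible
component of the analytic set $\{(z,x):g(z)=\pi(x)\}$. This component is proper and generically
one-to-one over $\Delta_r$, so its normalization is $\Delta_r$.

\medskip\noindent
b) The curve $L$ has a finite triangulation with the singular points among the vertices \cite{Lo}. We
lift it to a locally finite triangulation of $\tilde L$. Being compact and locally contractible, $L$ is
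a continuous retract of a neighborhood in $X$ (\cite{Do}, IV.8).

\medskip\noindent
c) A proper continuous map $\varphi:D\to\Omega$ between oriented real surfaces, with $\Omega$
connected, has a degree (\cite{Do}, VIII.4). The restriction $\varphi^{-1}(U)\to U$ has the same degree
for every non-empty connected open set $U\subset\Omega$. A map of non-zero degree is onto, and a
null-homotopic map between closed surfaces has degree zero. A proper holomorphic map from a non-empty
open subset of $\C$ to a disk is a finite branched covering, so its degree is positive.

\medskip
By a \textit{handle} we mean a compact subsurface homeomorphic to a torus with an open disk removed. A
compact Riemann surface of positive genus still contains a handle after finitely many points are deleted.

\section{The Results}

\begin{lem}\label{degree}
Let $\Omega$ be a connected open subset of $\tilde L\setminus\Sigma$, let $A\subset\C$ be compact, and
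let $\varphi:A\to\tilde L$ be continuous with $\varphi(\partial A)\cap\Omega=\emptyset$. Suppose that,
for some open disk $U\subset\Omega$, the set $\varphi^{-1}(U)$ is non-empty and $\varphi$ is holomorphic
on it. Then $\Omega$ is relatively compact in $\tilde L$ and contains no handle.
\end{lem}

\begin{proof}
The set $\varphi^{-1}(\Omega)$ is open in $\C$, and $\varphi:\varphi^{-1}(\Omega)\to\Omega$ is proper
because $A$ is compact. Its degree $d$ is positive, as one sees over $U$. Hence $\Omega$ lies in the
compact set $\varphi(A)$.

Suppose that $H\subset\Omega$ is a handle. Collapsing the complement of its interior to a point gives a
continuous map $c$ from $\tilde L$ to the torus $H/\partial H$. Since $c\circ\varphi$ sends $\partial A$
to that point, it extends by a constant to a continuous map $\p^1\to H/\partial H$. This map has degree
$d$, as one sees over the interior of $H$. But it lifts to the universal covering $\R^2$ of the torus,
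so it is null-homotopic and $d=0$, a contradiction.
\end{proof}

\begin{lem}\label{retract}
There is a compact neighborhood $W$ of $L$ with the following property. For every
$x\in\tilde L\setminus\Sigma$ there is a continuous retraction $\sigma:p^{-1}(W)\to\tilde L$ which is
holomorphic near $x$ and moves each point by a distance at most $2$.
\end{lem}

\begin{proof}
Let $r$ be the retraction given by b). Choose $W$ so small that, for $y\in W$, the distance from $y$ to
$r(y)$ is less than $1$ and less than the injectivity radius at $y$. Lifting the shortest geodesic from
$y$ to $r(y)$ defines a continuous retraction $\rho:p^{-1}(W)\to\tilde L$ which moves points by at most $1$.

Take a coordinate bidisk $P\subset p^{-1}(W)$ centered at $x$, of diameter at most $1$, with coordinates
$(z,w)$ in which $\tilde L\cap P=\{w=0\}$. Let $\chi:P\to[0,1]$ be continuous, equal to $0$ near $x$ and
to $1$ outside a compact subset of $P$. Put $\sigma(z,w)=\rho(z,\chi(z,w)w)$ on $P$ and $\sigma=\rho$
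elsewhere. This retraction moves points by at most $2$, and $\sigma(z,w)=(z,0)$ near $x$.
\end{proof}

\begin{lem}\label{accum}
Let $f_n:\Delta_{1+\epsilon}\to\tilde X$ be holomorphic maps such that
$\bigcup_n f_n(\Delta_{1+\epsilon}\setminus\Delta)$ is relatively compact. After passing to a
subsequence, there is a compact set $E\supset\bigcup_n f_n(S^1)$ such that, for every neighborhood $N$
of $L$,
$$f_n(\overline\Delta)\subset E\cup p^{-1}(N)\quad\text{for all large }n.$$
\end{lem}

\begin{proof}
The maps $g_n=\pi\circ p\circ f_n$ into $\C^m$ are uniformly bounded by the maximum principle. By
Montel's theorem we may assume that they converge locally uniformly to a map
$g:\Delta_{1+\epsilon}\to Y$. Let $E_0$ be the closure of $\bigcup_n f_n(S^1)$. As $\pi$ is proper, it
suffices to consider $N=\pi^{-1}(N')$ with $N'$ an open neighborhood of $B$. If the image of $g$ lies in
$B$, we can take $E=E_0$.

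Otherwise $\Lambda=g^{-1}(B)\cap\overline\Delta$ is finite, and by a) we have $g=\pi\circ h$ with
$h:\Delta_{1+\epsilon}\to X$ holomorphic. Fix $a\in S^1\setminus\Lambda$. We may assume that $f_n(a)$
converges. The limit lies over $h(a)$, so it equals $\tilde h(a)$ for some lifting $\tilde h$ of $h$.
Choose $\delta>0$ such that distinct points of $\tilde X$ lying over the same point of the compact set
$h(\overline\Delta)$ are more than $3\delta$ apart, and put
$$E=E_0\cup\{y\in\tilde X:\dist(y,\tilde h(\overline\Delta))\leq\delta\}.$$

Given $N'$, remove from $\overline\Delta$ open disks centered at the points of $\Lambda$, so small that
$g$ maps their closures into $N'$ and that the remaining compact set $Q$ is connected and contains $a$.
For large $n$ the removed disks are mapped by $f_n$ into $p^{-1}(N)$. On $Q$ the maps
$p\circ f_n=\pi^{-1}\circ g_n$ converge uniformly to $h$. Hence, for large $n$ and all $z\in Q$, the
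point $f_n(z)$ is at distance less than $\delta$ from some point over $h(z)$. Therefore
$\dist(f_n(z),\tilde h(z))$ is either less than $\delta$ or greater than $2\delta$. For large $n$ the
first alternative holds at $a$, and so on all of the connected set $Q$. Thus $f_n(Q)\subset E$.
\end{proof}

\begin{teo}\label{main}
Suppose that the covering $\tilde X$ of the 1-convex surface $X$ contains no infinite Nori string of
rational curves. If $f_n:\Delta_{1+\epsilon}\to\tilde X$ are holomorphic maps and
$\bigcup_n f_n(\Delta_{1+\epsilon}\setminus\Delta)$ is relatively compact, then so is
$\bigcup_n f_n(\overline\Delta)$. In particular $\tilde X$ has the discrete disk property.
\end{teo}

\begin{proof}
Assume the contrary. After passing to a subsequence, no compact set contains infinitely many of the
disks $f_n(\overline\Delta)$, and there is a set $E$ as in Lemma \ref{accum}. Let $Z$ be the set of
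points of $\tilde X$ all of whose neighborhoods meet $f_n(\overline\Delta)$ for infinitely many $n$.
Then $Z\subset E\cup\tilde L$, and a compact set disjoint from $Z$ is disjoint from
$f_n(\overline\Delta)$ for large $n$. Let $K$ be a finite subcomplex of $\tilde L$ containing all the
points of $\tilde L$ at distance at most $2$ from $E$.

\medskip
\textbf{Step 1.} \textit{A connected component $\Omega$ of $\tilde L\setminus(K\cup\Sigma)$ which meets
$Z$ is relatively compact and contains no handle.}

Let $x\in\Omega\cap Z$. Take $W$ and $\sigma$ from Lemma \ref{retract}, with $\sigma$ holomorphic on an
open neighborhood $V$ of $x$ in $\tilde X$. By the choice of $K$ we have
$\sigma(E\cap p^{-1}(W))\subset K$. Put
$$A_n=\{z\in\overline\Delta:p(f_n(z))\in W\},\qquad \varphi_n=\sigma\circ f_n:A_n\to\tilde L.$$
A point of $\partial A_n$ either lies on $S^1$ or is mapped by $p\circ f_n$ outside the interior of $W$.
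So for large $n$ Lemma \ref{accum} gives $f_n(\partial A_n)\subset E$, whence
$\varphi_n(\partial A_n)\subset K$.

Choose an open disk $U\subset\Omega$ around $x$ with compact closure $\overline U\subset\Omega\cap V$.
The set $\sigma^{-1}(\overline U)\setminus V$ is closed and lies within distance $2$ of $\overline U$,
so it is compact. It misses $\tilde L$ because $\overline U\subset V$, and it misses $E$ because
$\overline U\cap K=\emptyset$. Hence it misses $Z$, and therefore $f_n(\overline\Delta)$ for large $n$.
For such $n$ the map $f_n$ sends $\varphi_n^{-1}(U)$ into $V$, so $\varphi_n$ is holomorphic on
$\varphi_n^{-1}(U)$. Finally, $\sigma^{-1}(U)$ is a neighborhood of $x\in Z$, so
$\varphi_n^{-1}(U)\neq\emptyset$ for infinitely many $n$. The claim now follows from Lemma \ref{degree}.

\medskip
\textbf{Step 2.} \textit{Let $R$ be the union of $\Sigma$ and of the compact rational irreducible
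components of $\tilde L$. Then $Z\subset E'\cup R$ for some compact set $E'\supset E$.}

The components $\Omega$ considered in Step 1 are unions of open simplices, so only finitely many of
them have closure meeting $K$. Let $E'$ be the union of $E$, $K$ and these finitely many compact
closures. Any other component $\Omega$ which meets $Z$ is open and closed in $\tilde L\setminus\Sigma$.
Its closure is then a compact irreducible component of $\tilde L$, and $\Omega$ is the normalization of
$\overline\Omega$ with finitely many points deleted. As $\Omega$ contains no handle, $\overline\Omega$
is rational.

\medskip
\textbf{Step 3.} \textit{The disks remain in a compact set.}

The set $R$ is closed and analytic, so its connected components form a locally finite family. They are
compact, since there is no infinite Nori string of rational curves. Add to $E'$ the finitely many
components of $R$ that meet it. Then $E'$ is still compact and $R\setminus E'$ is closed. Hence $E'$ has
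a relatively compact open neighborhood $G$ in $\tilde X$ whose closure misses $R\setminus E'$. The
compact set $\partial G$ is disjoint from $Z$, and so from $f_n(\overline\Delta)$ for large $n$. Since
$f_n(\overline\Delta)$ is connected and $f_n(S^1)\subset G$, we get $f_n(\overline\Delta)\subset G$ for
all large $n$. This contradicts the choice of the subsequence.
\end{proof}

\end{document}
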